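# A Short Proof of the Joint Source-Channel Dispersion Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Ingber and Kochman determined how fast the best distortion threshold in joint source-channel coding approaches its limit when the excess-distortion probability is fixed. We give a short, self-contained proof of their theorem, with its $O(\log n/n)$ remainder and with no uniqueness assumption on the optimal distributions. The main step subtracts a quadratic function of the output type from the information density. A single Gaussian then dominates the result, whatever word is transmitted, so the converse needs no optimization over input types. Achievability uses two i.i.d. lists and a threshold test.

## I. Introduction

A discrete memoryless source $P$ is to be sent over a discrete memoryless channel $W$, with $\rho$ channel uses per source letter. Shannon [1] showed that the best average distortion in the limit of long blocks is the solution $D^*$ of
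$$R(P,D^*)=\rho C, \tag{1}$$
where $R$ is the rate-distortion function and $C$ is the capacity.

At a finite block length $n$, a scheme can be judged by the probability that its distortion exceeds a threshold. Csiszár [2] fixed the threshold and studied the exponential decay of this probability. Wang, Ingber and Kochman [3] fixed the probability at $\varepsilon$, and showed that the best threshold $D_n$ obeys
$$R(P,D_n)=\rho C-\sqrt{\frac{V_J}{n}}\,Q^{-1}(\varepsilon)+O\!\left(\frac{\log n}{n}\right),\qquad V_J=V_S+\rho V_C. \tag{2}$$
Here $Q$ is the Gaussian tail function, $V_C$ is the channel dispersion [4], [5], and $V_S$ is the source dispersion [6], [7].

Their proof builds an unequal error protection code from packing and type-covering lemmas, and expands the empirical mutual information and the distortion-rate function. Kostina and Verdú [8] gave a second proof through one-shot bounds. It covers abstract sources, but assumes that the optimal test channel and channel input distribution are unique. Li and Anantharam [9] shortened the achievability part with the Poisson matching lemma, quoting the source estimate [7, Lemma 2]. The simplest earlier route we know combines their argument with the converse of [8].

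The converse is delicate because the encoder may choose the type of the channel input after seeing the source. Both [3] and [8] handle this by showing that, for a range of source outcomes, a capacity-achieving type nearly optimizes a normal approximation. When the optimal input is not unique, the usual tool for such arguments is the quadratic decay of mutual information away from its maximizers (see [10] for a recent use). That property is itself nontrivial: Cao and Tomamichel [11] closed gaps in its earlier proofs.

We simplify the proof of (2) in three ways.

1. The converse uses one auxiliary output measure and one comparison, valid for all input words and all thresholds. Completing a square replaces the optimization over types, and the quadratic decay theorem is not needed.
2. All single-letter functions are fixed at the operating point (1). No second derivative of the mutual information or of the rate-distortion function is used.
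3. The code is analyzed by Markov's inequality, with no packing, type-covering or matching lemma.

Beyond calculus and elementary properties of information measures, we use only three textbook results, stated with the notation in Section II. Section III proves the channel comparison, and Section IV proves (2). The two supporting lemmas are proved in the appendices.

## II. Notations

Alphabets are finite and logarithms are natural. Words are written in bold, $P_{\mathbf x}$ is the type (empirical distribution) of $\mathbf x$, and $\|\cdot\|$ is the maximum norm. We write $G$ for a standard Gaussian independent of everything else, so that $Q(t)=\mathbb P[G>t]$.

The source has distribution $P$ on $\mathcal S$. The distortion measure $d:\mathcal S\times\hat{\mathcal S}\to[0,\infty)$ has a zero in every row, and $d(\mathbf s,\mathbf z)=\frac1n\sum_r d(s_r,z_r)$. The function
$$R(P,D)=\min\{I(P,\Lambda):\mathbb E_{P,\Lambda}\,d\le D\}$$
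is convex in $D$. The source dispersion is
$$V_S=\operatorname{Var}\left[\frac{\partial R(P',D^*)}{\partial P'(S)}\Big|_{P'=P}\right],\qquad S\sim P.$$

The channel $W:\mathcal X\to\mathcal Y$ has rows $W_x$, and $\Pi$ is its set of capacity-achieving input distributions. The minimum and maximum over $\Phi\in\Pi$ of
$$V(\Phi,W)=\sum_x\Phi(x)\operatorname{Var}_{Y\sim W_x}\left[\log\frac{W_x(Y)}{\Phi W(Y)}\right]$$
are $V_{\min}$ and $V_{\max}$. We discard source letters of probability zero and unreachable channel outputs, which changes nothing in (2).

Let $\rho>0$ and $m=\lfloor\rho n\rfloor$. A joint source-channel coding (JSCC) scheme is a pair of maps $f:\mathcal S^n\to\mathcal X^m$ and $g:\mathcal Y^m\to\hat{\mathcal S}^n$. With $\mathbf S\sim P^n$ and $\mathbf Y\sim W^m(\cdot|f(\mathbf S))$, put
$$\varepsilon_n(D)=\min_{f,g}\mathbb P[d(\mathbf S,g(\mathbf Y))>D],\qquad D_n=\inf\{D:\varepsilon_n(D)\le\varepsilon\}.$$

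We use the following three results.

*Capacity conditions* [12, Sec. 4.5]. All $\Phi\in\Pi$ induce the same output distribution $\Psi$, which is strictly positive. Moreover,
$$D(W_x\|\Psi)\le C\quad\text{for all }x, \tag{3}$$
with equality on the support of every $\Phi\in\Pi$. We set $i(x,y)=\log\frac{W_x(y)}{\Psi(y)}$ and $i(\mathbf x,\mathbf y)=\sum_r i(x_r,y_r)$.

*Hoeffding's inequality* [13], with a union bound over letters. If $\mathbf Y$ consists of $k$ independent letters from an alphabet $\mathcal A$, then
$$\mathbb P\big[k\|P_{\mathbf Y}-\mathbb EP_{\mathbf Y}\|^2>t\big]\le2|\mathcal A|e^{-2t},\qquad t\ge0. \tag{4}$$

*The Berry–Esseen theorem* [14, Ch. XVI.5]. Let $U$ be a sum of independent centered variables, each at most $\beta$ in absolute value, with total variance $\sigma^2>0$. Then
$$\sup_t\big|\mathbb P[U>t]-Q(t/\sigma)\big|\le6\beta/\sigma. \tag{5}$$

Throughout, $n$ is large. Constants depend only on $P,d,W,\rho,\varepsilon$, and never on a word, a code or a threshold. For random variables depending on $n$, write $A\preceq B$ if for some constant $K$,
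$$\mathbb P[A>t+K\log n]\le\mathbb P[B>t]+K/\sqrt n\qquad\text{for all real }t.$$
This relation is transitive. It holds whenever $A\le B+O(\log n)$ outside an event of probability $O(1/\sqrt n)$. It survives the addition of an independent variable to both sides, by conditioning on that variable. Finally, (5) gives $U\preceq\sigma G\preceq U$ when $\beta=O(1)$ and $\sigma^2=\Theta(n)$.

## III. The Dispersion of an Arbitrary Channel Input

This section contains the channel estimate behind the converse. Define the *penalized information density*
$$L(\mathbf x,\mathbf y)=i(\mathbf x,\mathbf y)-m\|P_{\mathbf y}-\Psi\|^2 .$$
The penalty will cost only a constant factor, since integrating the tail bound (4) gives
$$\sum_{\mathbf y}\Psi^m(\mathbf y)\,e^{m\|P_{\mathbf y}-\Psi\|^2}\le1+\int_0^\infty e^t\cdot2|\mathcal Y|e^{-2t}\,dt=1+2|\mathcal Y|. \tag{6}$$

**Theorem 1 (One Gaussian for all inputs).** *Suppose $V_{\min}=V_{\max}=V_C>0$. Then, uniformly over $\mathbf x\in\mathcal X^m$, with $\mathbf Y\sim W^m(\cdot|\mathbf x)$,*
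$$L(\mathbf x,\mathbf Y)\preceq mC+\sqrt{mV_C}\,G .$$

*Remark 1.* The penalty spreads the auxiliary measure $\Psi^m$ over nearby output types. Hayashi [15] and Tomamichel and Tan [16] use mixtures of product measures for the same purpose, while [8, Theorem 3] is applied with one measure per input type. With the penalty, the summands $i(x,y)$ are the same for all types. The mean and variance of $i(\mathbf x,\mathbf Y)$ are therefore affine in the type of $\mathbf x$.

An input may gain by changing the standard deviation of $i(\mathbf x,\mathbf Y)$. The next lemma shows that it then loses, in the mean of $L$, a multiple of the square of that change. For a distribution $\Phi$ on $\mathcal X$, put
$$a=C-\sum_x\Phi(x)D(W_x\|\Psi),\qquad b=\|\Phi W-\Psi\|,\qquad v=\sum_x\Phi(x)\operatorname{Var}_{Y\sim W_x}[i(x,Y)].$$

**Lemma 2 (Cost of changing the variance).** *Under the assumption of Theorem 1, there is $c>0$ such that every $\Phi$ satisfies*
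$$a+\tfrac12b^2\ge c\big(\sqrt v-\sqrt{V_C}\big)^2 .$$

Appendix A proves this by checking a linear inequality at finitely many points. That inequality is an instance of Hoffman's error bound [17]. The description of $\Pi$ by linear conditions also underlies the quadratic decay results [11], [18].

*Proof of Theorem 1.* Evaluate $a,b,v$ at $\Phi=P_{\mathbf x}$, and let $\Delta=\sqrt{mv}-\sqrt{mV_C}$. Then
$$i(\mathbf x,\mathbf Y)=m(C-a)+U,$$
where $U$ is a sum of bounded independent centered variables with total variance $mv$.

We have $\mathbb EP_{\mathbf Y}=\Phi W$ and $\|P_{\mathbf Y}-\Psi\|^2\ge\frac12b^2-\|P_{\mathbf Y}-\Phi W\|^2$. By (4) and Lemma 2, outside an event of probability $O(n^{-2})$,
$$L(\mathbf x,\mathbf Y)\le mC+U-m\big(a+\tfrac12b^2\big)+\log n\le mC+U-c\Delta^2+\log n .$$
It remains to show that $U-c\Delta^2\preceq\sqrt{mV_C}\,G$.

If $v\ge V_C/2$, apply (5) and complete the square:
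$$U-c\Delta^2\preceq\sqrt{mv}\,G-c\Delta^2=\sqrt{mV_C}\,G+\Delta G-c\Delta^2\le\sqrt{mV_C}\,G+\frac{G^2}{4c}.$$
This suffices, because $\mathbb P[G^2>\log n]\le2/\sqrt n$.

If $v<V_C/2$, then $c\Delta^2=\Theta(m)$, while $U-\sqrt{mV_C}\,G$ is centered with variance at most $2mV_C$. By Chebyshev's inequality, $U-c\Delta^2\le\sqrt{mV_C}\,G$ outside an event of probability $O(1/n)$. ∎

## IV. Main Result: Proof of the JSCC Dispersion

We can now prove the main theorem of [3].

**Theorem 3 (Wang, Ingber and Kochman).** *Let $D^*$ solve (1). Suppose that, near $(P,D^*)$, the rate-distortion function is differentiable in the distortion and twice differentiable in the source distribution. Suppose also that $V_{\min}=V_{\max}=V_C>0$. Then (2) holds for every fixed $\varepsilon\in(0,1)$.*

The idea is that the source word demands a random number $J$ of nats, and the channel supplies about $mC+\sqrt{mV_C}\,G$. Both halves of the proof compare the probability of success with the probability that the supply exceeds the demand.

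*Remark 2.* Of the smoothness assumptions, we use only the first derivatives at the single point $(P,D^*)$. The optimal test channel and channel input need not be unique or have full support, and $V_S=0$ is allowed.

*Remark 3.* The change of measure in our converse is that of [8, Theorem 1]. Encoding by the first match in a random list is also taken from [8], and [9] uses a Poisson version of such a list. A decoding threshold that depends on the message appears in Han's form of Feinstein's lemma [19].

All that we need about the source is in the following lemma.

**Lemma 4 (Source linearization).** *Suppose that $R(P,D^*)>0$ and that $R(P,\cdot)$ has derivative $-\lambda$ at $D^*$. Then $\lambda>0$, and there are a distribution $\mu$ on $\hat{\mathcal S}$ and a function $\jmath:\mathcal S\to\mathbb R$ with the properties below. Write*
$$\ell(P',D)=\sum_sP'(s)\jmath(s)-\lambda D,\qquad\delta=\|P'-P\|+|D-D^*|.$$

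*(a) We have $\ell(P,D^*)=R(P,D^*)$, and $\sum_sP(s)e^{\jmath(s)-\lambda d(s,z)}\le1$ for every $z\in\hat{\mathcal S}$.*

*(b) For $\delta$ small enough, $R(P',D)\le\ell(P',D)+O(\delta^2)$.*

*(c) For $\delta$ small enough, every $\mathbf s\in\mathcal S^n$ of type $P'$ satisfies*
$$-\log\mu^n\{\mathbf z:d(\mathbf s,\mathbf z)\le D\}\le n\,\ell(P',D)+O(n\delta^2+\log n).$$

These facts are known in substance. Up to an additive constant, $\jmath$ is the tilted information of [7]. Part (a) is the classical optimality condition [12, Sec. 9.4]. Parts (b) and (c) come from exponential tilting as in [20], [7] and [21]; the last of these also dispenses with uniqueness. Appendix B proves all three parts.

Two consequences connect the lemma to (2). Convexity gives $R(P,D)\ge\ell(P,D)$, so by (a) and (b),
$$R(P,D)=\rho C-\lambda(D-D^*)+O\big((D-D^*)^2\big). \tag{7}$$
Next, the function $P'\mapsto R(P',D^*)-\ell(P',D^*)$ is differentiable at $P$, vanishes there, and is at most $O(\|P'-P\|^2)$. As $P$ is interior to the simplex, its derivative along the simplex is zero. The partial derivatives of $R(\cdot,D^*)$ at $P$ thus equal $\jmath(s)$ up to a common constant, and
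$$V_S=\operatorname{Var}[\jmath(S)]. \tag{8}$$

*Proof of Theorem 3.* Since $V_C>0$, we have $C>0$, so Lemma 4 applies. Let
$$D=D^*+\frac u\lambda\sqrt{\frac{V_J}n},\qquad|u-Q^{-1}(\varepsilon)|\le1 .$$
We shall show that, uniformly in $u$,
$$\varepsilon_n(D)=Q(u)+O(\log n/\sqrt n). \tag{9}$$
Define
$$J=n\,\ell(P_{\mathbf S},D)=\sum_{r=1}^n\jmath(S_r)-n\lambda D,\qquad N=mC+\sqrt{mV_C}\,G-J .$$
By Lemma 4(a) and (8), $J$ has mean $n\rho C-u\sqrt{nV_J}$ and variance $nV_S$. Replace $J$ by an independent Gaussian with these moments. Conditioning on $G$ and using (5), this changes the tail probabilities of $N$ by $O(1/\sqrt n)$; if $V_S=0$, it changes nothing. After the replacement, $N$ is Gaussian with mean $u\sqrt{nV_J}+O(1)$ and variance $nV_J+O(1)$. Hence
$$\mathbb P[N>t]=1-Q(u)+O(\log n/\sqrt n)\qquad\text{whenever }t=O(\log n). \tag{10}$$

**Achievability.** Fix $\Phi\in\Pi$. Draw $\mathbf Z_1,\mathbf Z_2,\ldots$ from $\mu^n$, and draw $\mathbf X_1,\mathbf X_2,\ldots$ and a spare word $\mathbf X_\infty$ from $\Phi^m$, all independently.

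The encoder finds the least $\kappa$ with $d(\mathbf S,\mathbf Z_\kappa)\le D$, taking $\kappa=\infty$ if there is none. It sends $\mathbf X=\mathbf X_\kappa$. The decoder outputs $\mathbf Z_k$ for the least $k$ that passes the test
$$i(\mathbf X_k,\mathbf Y)>\log(kn^2),$$
and outputs $\mathbf Z_1$ if no index passes.

The index $\kappa$ does not depend on the channel codewords. So $(\mathbf X,\mathbf Y)$ is independent of $(\mathbf S,\kappa)$ and has i.i.d. letters with law $\Phi\times W$. Given $\kappa$, each $\mathbf X_k$ with $k\ne\kappa$ is independent of $\mathbf Y$, so $e^{i(\mathbf X_k,\mathbf Y)}$ has mean one. By Markov's inequality, such a $k$ passes with probability at most $1/(kn^2)$.

No index above $M=(\min_y\Psi(y))^{-m}$ can pass. The probability that some wrong index passes is therefore at most $(1+\log M)/n^2=O(1/n)$. Some realization of the lists is as good as the average, so
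$$1-\varepsilon_n(D)\ge\mathbb P\big[i(\mathbf X,\mathbf Y)-\log\kappa>2\log n\big]-O(1/n). \tag{11}$$

By (4), $n\|P_{\mathbf S}-P\|^2\le\log n$ outside an event of probability $O(n^{-2})$. Given such a source word, Lemma 4(c) shows that $\kappa$ is geometric with mean at most $e^{J+O(\log n)}$. Markov's inequality then gives $\log\kappa\le J+O(\log n)$ outside an event of probability $O(1/n)$.

By the equality case of (3), the $m$ i.i.d. summands of $i(\mathbf X,\mathbf Y)$ have mean $C$ and variance $V(\Phi,W)=V_C$. They are bounded and independent of $J$, so
$$N\preceq i(\mathbf X,\mathbf Y)-J\preceq i(\mathbf X,\mathbf Y)-\log\kappa .$$
With (10) and (11), this gives $\varepsilon_n(D)\le Q(u)+O(\log n/\sqrt n)$.

**Converse.** Fix any scheme $(f,g)$. Write $L=L(f(\mathbf S),\mathbf Y)$, and let $\mathcal F$ be the event $d(\mathbf S,g(\mathbf Y))\le D$. On $\mathcal F$,
$$J\le\sum_{r=1}^n\big[\jmath(S_r)-\lambda d(S_r,g(\mathbf Y)_r)\big].$$
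Whenever $W^m(\mathbf y|\mathbf x)>0$, the product $W^m(\mathbf y|\mathbf x)e^{-L(\mathbf x,\mathbf y)}$ equals $\Psi^m(\mathbf y)e^{m\|P_{\mathbf y}-\Psi\|^2}$, which does not involve $\mathbf x$. Lemma 4(a) and (6) therefore give
$$\mathbb E\big[e^{J-L}\mathbf 1_{\mathcal F}\big]\le\sum_{\mathbf y}\Psi^m(\mathbf y)\,e^{m\|P_{\mathbf y}-\Psi\|^2}\prod_{r=1}^n\sum_sP(s)e^{\jmath(s)-\lambda d(s,g(\mathbf y)_r)}\le1+2|\mathcal Y| .$$
By Markov's inequality,
$$\mathbb P[\mathcal F]\le\mathbb P[L-J>-\log n]+O(1/n). \tag{12}$$

Given $\mathbf S$, both $J$ and the channel input are fixed. Theorem 1 holds for every input and every threshold, so we may apply it conditionally and average over $\mathbf S$. This yields $L-J\preceq N$. With (10) and (12), we get $\varepsilon_n(D)\ge Q(u)-O(\log n/\sqrt n)$, which completes the proof of (9).

**Solving for the threshold.** Take $u_\pm=Q^{-1}(\varepsilon)\pm K\log n/\sqrt n$ with $K$ a large constant. Since $Q'<0$, (9) gives $\varepsilon_n(D)<\varepsilon$ at $u_+$ and $\varepsilon_n(D)>\varepsilon$ at $u_-$. The function $\varepsilon_n$ is nonincreasing, so
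$$D_n=D^*+\frac1\lambda\sqrt{\frac{V_J}n}\,Q^{-1}(\varepsilon)+O\!\left(\frac{\log n}n\right).$$
Substituting this into (7) gives (2). ∎

## Appendix A. Proof for the Channel Lemma

*Proof of Lemma 2.* The functions $a$ and $v$ are affine in $\Phi$, and $0\le a\le C$ by (3). The function $b$ is the maximum of the finitely many affine functions $\pm(\Phi W(y)-\Psi(y))$. Splitting according to which one attains the maximum, we cover the simplex by finitely many polytopes, on each of which $b$ is affine.

If $a+b=0$, then $\Phi W=\Psi$ and $I(\Phi,W)=C$, so $v=V(\Phi,W)=V_C$. Hence, for a large enough $K$, the inequality
$$|v-V_C|\le K(a+b)$$
holds at each of the finitely many vertices of these polytopes. On each polytope the left side is convex and the right side is affine, so the inequality holds everywhere. Consequently,
$$V_C\big(\sqrt v-\sqrt{V_C}\big)^2\le(v-V_C)^2\le2K^2(a^2+b^2)\le2K^2(C+2)\big(a+\tfrac12b^2\big).\qquad∎$$

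## Appendix B. Proof for the Source Lemma

The convex function $R(P,\cdot)$ is positive at $D^*$ and zero for large $D$, so $\lambda>0$. Let $\Lambda^*$ attain $R(P,D^*)$, and let $\mu$ be its output distribution. For real $\theta$, define
$$\jmath_\theta(s)=-\log\sum_z\mu(z)e^{-\theta d(s,z)},\qquad\Lambda_\theta(z|s)=\mu(z)e^{\jmath_\theta(s)-\theta d(s,z)} .$$
We take $\jmath=\jmath_\lambda$.

*Proof of Lemma 4(a).* Since $R(P,\cdot)$ lies above its tangent at $D^*$, every test channel $\Lambda$ satisfies
$$I(P,\Lambda)+\lambda\,\mathbb E_{P,\Lambda}\,d\ge R(P,D^*)+\lambda D^* .$$
For $\Lambda^*$, this forces the mean distortion to be $D^*$, and equality holds. Now $I(P,\Lambda)=\min_\nu D(\Lambda\|\nu|P)$. So the pair $(\Lambda^*,\mu)$ minimizes $D(\Lambda\|\nu|P)+\lambda\,\mathbb E_{P,\Lambda}\,d$ over all pairs $(\Lambda,\nu)$.

For fixed $\nu$, Gibbs' inequality shows that the unique minimizer is $\Lambda(z|s)\propto\nu(z)e^{-\lambda d(s,z)}$, and that the minimum is
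$$h(\nu)=-\sum_sP(s)\log\sum_z\nu(z)e^{-\lambda d(s,z)} .$$
Thus $\Lambda^*=\Lambda_\lambda$, and $\mu$ minimizes $h$ with value $R(P,D^*)+\lambda D^*$. This is the first claim. The derivative of $h$ at $\mu$ toward the point mass at $z$ is $1-\sum_sP(s)e^{\jmath(s)-\lambda d(s,z)}$. It must be nonnegative, which is the second claim. ∎

*Proof of Lemma 4(b).* Let
$$F(\theta)=\sum_sP'(s)\jmath_\theta(s)-\theta D,$$
a smooth function of $(\theta,P',D)$. Differentiation gives
$$F'(\theta)=\mathbb E_{P',\Lambda_\theta}\,d-D,\qquad F''(\theta)=-\sum_sP'(s)\operatorname{Var}_{Z\sim\Lambda_\theta(\cdot|s)}[d(s,Z)] .$$
At $(\lambda,P,D^*)$ we have $F'=0$. We also have $F''<0$ there. Otherwise each $d(s,\cdot)$ would be constant on the support of $\mu$. Every row of $\Lambda^*$ would then equal $\mu$, contradicting $R(P,D^*)>0$.

By the implicit function theorem, for small $\delta$ there is $\theta=\lambda+O(\delta)>0$ with $F'(\theta)=0$ and with $-F''(\theta)$ bounded away from zero. Expanding $F$ about this critical point gives
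$$F(\theta)=F(\lambda)+O(\delta^2)=\ell(P',D)+O(\delta^2). \tag{13}$$
The channel $\Lambda_\theta$ has mean distortion $D$ under $P'$. Therefore $R(P',D)\le D(\Lambda_\theta\|\mu|P')=F(\theta)$, and (13) proves the claim. ∎

*Proof of Lemma 4(c).* With the same $\theta$, let $\mathbf Z\sim\Lambda_\theta^n(\cdot|\mathbf s)$ and $U(\mathbf z)=n\,d(\mathbf s,\mathbf z)-nD$. Then $U(\mathbf Z)$ has mean zero, so it is a sum of bounded independent centered variables. Its variance is $\sigma^2=-nF''(\theta)=\Theta(n)$. By (5), for large $n$,
$$\mathbb P[-\log n<U(\mathbf Z)\le0]\ge Q\!\left(-\frac{\log n}\sigma\right)-\frac12-O\!\left(\frac1{\sqrt n}\right)\ge\frac1{\sqrt n}.$$
The definition of $\Lambda_\theta$ gives $\mu^n(\mathbf z)=\Lambda_\theta^n(\mathbf z|\mathbf s)\,e^{-nF(\theta)+\theta U(\mathbf z)}$. Summing over the words with $-\log n<U(\mathbf z)\le0$, we obtain
$$\mu^n\{\mathbf z:d(\mathbf s,\mathbf z)\le D\}\ge n^{-\theta-1/2}e^{-nF(\theta)} .$$
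Together with (13), this proves the claim. ∎
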